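\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title[Quasi-invariance on abstract nilpotent Lie groups]
{A short proof of heat kernel quasi-invariance on abstract nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melcher's theorem that heat kernel measure on an
abstract nilpotent Lie group is quasi-invariant under left and right
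translation by the Cameron--Martin group, with the same $L^p$ bounds on the
densities. The infinite-dimensional part of the argument reduces to two
observations: the nonlinear part of Brownian motion is a continuous function of
the Lie bracket, and the displacement of a point $x$ under a translation is a
polynomial in the Hilbert--Schmidt operator $\ad_x$. The finite-dimensional
Harnack inequality that supplies the constant is proved in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cameron--Martin theorem has noncommutative versions in which a heat kernel
measure on an infinite-dimensional group takes the place of the Gaussian
measure. For nilpotent groups modelled on an abstract Wiener space, such
theorems were obtained by Driver and Gordina \cite{DG08} in the
Heisenberg-like case, and by Melcher \cite{M09} when the bracket has
finite-dimensional range. Melcher later treated every nilpotent
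Hilbert--Schmidt bracket on the Cameron--Martin space \cite{M21}. In that
generality the space carrying the measure need not be a group, so both the
Brownian motion and the translations have to be constructed. This paper gives
a simpler proof of the main theorem of \cite{M21}, including both
constructions.

\subsection{Main results}

Let $(W,H,\mu)$ be a real abstract Wiener space, with $W$ a separable Banach
space, and let $B$ be Brownian motion in $W$ with $\mathrm{Law}(B_1)=\mu$. We
write $|\cdot|$ for the norm of $H$ and $\|\cdot\|_2$ for Hilbert--Schmidt
norms. Suppose that $H$ carries a Lie bracket $\beta(x,y)=[x,y]$, nilpotent of
step $r$, such that
\[
\|\beta\|_2^2=\sum_{i,j}|[e_i,e_j]|^2<\infty
\]
for an orthonormal basis $\{e_i\}$ of $H$. The bracket need not extend to $W$.
(In \cite{M21}, $W$ is called $\mathfrak g$ or $G$, and $H$ is called
$\mathfrak g_{CM}$ or $G_{CM}$.) The Baker--Campbell--Hausdorff product
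$x\cdot y$ makes $H$ a group with identity $\mathbf e=0$ and inverse
$x^{-1}=-x$. Let $d$ be its left-invariant Riemannian distance.

The \emph{heat kernel measure} $\nu_t$ is the law on $W$ of
\begin{equation}\label{e.g}
g_t=B_t+\sum_{n=2}^r\sum_{\sigma\in\mathcal S_n}c_n^\sigma
\int_{\Delta_n(t)}
[[\cdots[\delta B_{s_{\sigma(1)}},\delta B_{s_{\sigma(2)}}],\cdots],
\delta B_{s_{\sigma(n)}}].
\end{equation}
Here $\Delta_n(t)=\{0<s_1<\dots<s_n<t\}$ and
$c_n^\sigma=(-1)^{e(\sigma)}n^{-2}\binom{n-1}{e(\sigma)}^{-1}$, where
$e(\sigma)$ is the number of descents of the permutation $\sigma$. The
Stratonovich integrals are defined by their It\^o expansions, which are shown
to converge in Section \ref{s.int}.

Fix finite-dimensional subalgebras $H_1\subset H_2\subset\cdots$ with dense
union in $H$, and let $\pi_m$ be the orthogonal projection onto $H_m$. By
nilpotence, the subalgebras generated by $e_1,\dots,e_m$ will do. Let
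$k\in\mathbb R$ be any common lower bound for the Ricci curvatures of the
groups $H_m$. Formula \eqref{e.ric} below shows that the value used in
\cite{M21},
\begin{equation}\label{e.k}
k=-\tfrac12\sup_{|v|=1}\|\ad_v\|_2^2\ \ge\ -\tfrac12\|\beta\|_2^2,
\end{equation}
is always admissible. Put $c(s)=s/(e^s-1)$ for $s\neq0$, and $c(0)=1$.

\begin{thm}[Melcher {\cite[Theorem 1.1]{M21}}]\label{t.main}
Let $h\in H$ and $t>0$. The translations $L_hx=h\cdot x$ and $R_hx=x\cdot h$
of $H$ extend to Borel bijections of $W$, given by \eqref{e.act} below, and
the measures $\nu_t\circ L_h^{-1}$ and $\nu_t\circ R_h^{-1}$ are equivalent to
$\nu_t$. Their respective densities $J_t^l(h,\cdot)$ and $J_t^r(h,\cdot)$
satisfy
\[
\|J_t^*(h,\cdot)\|_{L^p(\nu_t)}\le
\exp\left(\frac{c(kt)(p-1)}{2t}\,d(\mathbf e,h)^2\right)
\]
for all $p\in[1,\infty)$ and $*\in\{l,r\}$.
\end{thm}

\subsection{Discussion}

The only earlier proof known to us in this generality is that of \cite{M21},
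whose statements we number as in the arXiv version. We keep its outline, which
comes from \cite{DG08,DG09}: prove a dimension-free inequality on $H_m$, let
$m\to\infty$, and use duality. (The abstract form of this outline in
\cite{Gor} assumes a continuous action, which is not available here.) The
steps are simplified as follows.

\emph{Brownian motion.} In \cite[Proposition 4.1]{M21} the It\^o corrections
in \eqref{e.g} are estimated by cutting each bracket into recursively chosen
blocks, which are then regrouped by parity. We remove one bracket at a time,
and each removal is a matrix product. This also gives continuity in $\beta$,
so the finite-dimensional approximation amounts to projecting $\beta$.

\emph{Translations.} In \cite[Section 3.1]{M21} each
Baker--Campbell--Hausdorff monomial is extended to $W$ by a multiple series
requiring its own estimate, and the convergence of the translated Brownian
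motions is a further assertion \cite[Proposition 4.5]{M21}. We extend only the
linear map $x\mapsto\ad_x$. Measurability, the group law and convergence then
follow from the continuity of a polynomial.

\emph{The limit.} The convergence so obtained lets us project $h$ together
with the Brownian motion, and a single limit treats all $h\in H$. The density
argument in $h$ disappears, and with it the comparison of the Riemannian and
Hilbert topologies that \cite[Proposition 3.9]{M21} takes from \cite{M09}.

\emph{The dimension-free inequality.} At this point \cite{M21} quotes
\cite[Theorem 1.6]{DG09}. That theorem is proved using the Hodge--de Rham
semigroup, a stochastic formula for logarithmic derivatives of the heat kernel
and Jacobian estimates for flows; it is shown there to be equivalent to Wang's
Harnack inequality \cite{Wang}. We prove the case we need directly. Curvature
enters by completing a square, and the polynomial group law justifies every
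differentiation, so no heat kernel estimates are required.

Several of the tools are well known. The induction in Lemma \ref{l.trace} is
the one used to bound tensor networks without self-contractions; see
\cite[Proposition 2.4]{KR}, and \cite[Proposition 18]{KKEG} for the same
bound. It applies here because skew-symmetry kills the only possible
self-contraction. Lemma \ref{l.boch} is Bochner's inequality in an invariant
frame, and Lemma \ref{l.ent} is the reverse log Sobolev inequality of
Bakry--\'Emery theory, with its usual interpolation proof
\cite[Section 5.5]{BGL}. The derivation of Wang's inequality from it is
attributed to Hino in \cite{BGL2}, and was used for quasi-invariance by
Baudoin, Gordina and Melcher \cite{BGM}. The choice of exponent in that
derivation is the one in \cite[Section 3]{DG09}.

Besides It\^o calculus and elementary Lie theory, we quote four classical
facts, each stated where it is needed and each also used in \cite{M21}. They
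are the formula for the Ricci curvature of a nilpotent group (only to identify
$k$), the finite-dimensional Chen--Strichartz formula, the convergence of
Gaussian series, and the symmetry of finite-dimensional heat kernels. No
result of \cite{M09,M21} is assumed.

\section{Iterated integrals of brackets}\label{s.int}

Fix an orthonormal basis $\{e_i\}$ of $H$. For $y\in H$ let
$\langle B_t,y\rangle$ denote the Wiener integral, so that the
$B^i=\langle B,e_i\rangle$ are independent real Brownian motions. We identify
a bounded multilinear map $F:H^n\to H$ with the array
$F^l_{i_1\dots i_n}=\langle F(e_{i_1},\dots,e_{i_n}),e_l\rangle$, whose
$\ell^2$ norm is $\|F\|_2$. If $\|F\|_2<\infty$ and $w\in L^2(\Delta_n(t))$,
set
\[
I_t(w,F)=\sum_{i_1,\dots,i_n}F(e_{i_1},\dots,e_{i_n})
\int_{\Delta_n(t)}w(s)\,dB^{i_1}_{s_1}\cdots dB^{i_n}_{s_n}.
\]
The scalar integrals are orthogonal and have the same norm. The series
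therefore converges in $L^2(\Omega;H)$, and
\begin{equation}\label{e.iso}
\|I_t(w,F)\|_{L^2(\Omega;H)}=\|w\|_{L^2(\Delta_n(t))}\|F\|_2 .
\end{equation}
When $n=0$, $w$ is a number, $F$ is a vector, and $I_t(w,F)=wF$.

Let $\cP$ be a family, possibly empty, of disjoint pairs in $\{1,\dots,n\}$.
The \emph{partial trace} $\tr_\cP F$ is the array obtained by setting
$i_u=i_v$ and summing over this index, for each $\{u,v\}\in\cP$. In finite
dimensions, repeated conversion from Stratonovich to It\^o integrals gives
\begin{equation}\label{e.strat}
\int_{\Delta_n(t)}F(\delta B_{s_1},\dots,\delta B_{s_n})
=\sum_{\cP}2^{-|\cP|}I_t(w_\cP,\tr_\cP F),
\end{equation}
where $\cP$ runs over the families of disjoint pairs of the form $\{j,j+1\}$;
see \cite[Proposition 1]{BA}. The weight comes from integrating out the time
variable of each pair. Explicitly, if the $n'=n-2|\cP|$ unpaired positions
split the pairs into consecutive runs of $a_0,\dots,a_{n'}\ge0$ pairs, then
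\[
w_\cP(s)=\prod_{j=0}^{n'}\frac{(s_{j+1}-s_j)^{a_j}}{a_j!},
\qquad s_0=0,\quad s_{n'+1}=t.
\]
In infinite dimensions we take \eqref{e.strat} as the definition of its left
side, as in \cite[Section 4.1]{M21}. This requires the partial traces to be
Hilbert--Schmidt.

Let $\mathcal B$ be the Hilbert space of skew-symmetric Hilbert--Schmidt
bilinear maps $b:H\times H\to H$. Put $b^{(2)}=b$ and
\[
b^{(n)}(x_1,\dots,x_n)=b\bigl(b^{(n-1)}(x_1,\dots,x_{n-1}),x_n\bigr).
\]

\begin{lem}\label{l.trace}
Let $n\ge2$ and let $\cP$ be any family of disjoint pairs in $\{1,\dots,n\}$.
For $b\in\mathcal B$, the series defining the entries of $\tr_\cP b^{(n)}$
converge absolutely, and
\[
\|\tr_\cP b^{(n)}\|_2\le\|b\|_2^{n-1}.
\]
The map $b\mapsto\tr_\cP b^{(n)}$ is continuous for the Hilbert--Schmidt norms.
\end{lem}

\begin{proof}
We prove this for all square-summable arrays with $b^l_{ii}=0$ for all $i,l$.
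For $n=2$ the partial trace is $b$ or $0$. For $n\ge3$, obtain $\cP'$ from
$\cP$ by deleting the pair containing $n$, if there is one, and put
$T=\tr_{\cP'}b^{(n-1)}$. The entries of $\tr_\cP b^{(n)}$ are
\[
\sum_a T^a_{\cdots}\,b^l_{a i_n}\quad\text{if $n$ is unpaired},\qquad
\sum_{a,i}T^a_{\cdots i\cdots}\,b^l_{ai}\quad\text{if $n$ is paired}.
\]
Each is a matrix product, with inner index $a$ or $(a,i)$. By Cauchy--Schwarz,
matrix multiplication is a bilinear map of norm at most one for the
Hilbert--Schmidt norms. So the bound and the continuity pass from $n-1$ to
$n$. Running this induction first on the nonnegative array $(|b^l_{ij}|)$
shows that all the multiple series converge absolutely, which justifies the
order of summation.
\end{proof}

\begin{prop}\label{p.Z}
For each $t>0$, the formula
\[
Z_t(b)=\sum_{n=2}^r\sum_{\sigma\in\mathcal S_n}c_n^\sigma\int_{\Delta_n(t)}
b^{(n)}(\delta B_{s_{\sigma(1)}},\dots,\delta B_{s_{\sigma(n)}})
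\]
defines a continuous map $Z_t:\mathcal B\to L^2(\Omega;H)$.
\end{prop}

\begin{proof}
By \eqref{e.strat}, $Z_t(b)$ is a finite sum of terms $I_t(w,T)$, where $w$
does not depend on $b$ and $T$ is a partial trace of some $b^{(n)}$ with its
arguments permuted. Apply Lemma \ref{l.trace} and \eqref{e.iso}.
\end{proof}

\section{The Cameron--Martin group}

\subsection{Measurable translations of $W$}

Let $\HS$ be the space of Hilbert--Schmidt operators on $H$. Our hypothesis on
the bracket says that $\ad:H\to\HS$ is itself Hilbert--Schmidt, with norm
$\|\beta\|_2$. We extend it to $W$ in the standard way. Choose an orthonormal
basis $\{\varepsilon_j\}$ of $H$ whose coordinate functionals extend to
elements $\lambda_j\in W^*$, and set
\begin{equation}\label{e.ad}
\ad_x=\sum_j\lambda_j(x)\ad_{\varepsilon_j}
\end{equation}
on the set $W_0$ of those $x\in W$ for which the series converges in $\HS$.
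Then $W_0$ is a Borel linear subspace containing $H$, and \eqref{e.ad} is a
Borel linear extension of $\ad$.

\begin{lem}\label{l.ad}
For each $t>0$ we have $B_t\in W_0$ almost surely, and
$\ad_{\pi_mB_t}\to\ad_{B_t}$ in $L^2(\Omega;\HS)$. Here $\pi_mB$ is the
Brownian motion in $H_m$ defined by
$\langle\pi_mB_t,y\rangle=\langle B_t,\pi_my\rangle$.
\end{lem}

\begin{proof}
At $x=B_t$ the partial sums of \eqref{e.ad} form a martingale in $\HS$ with
second moments at most $t\|\beta\|_2^2$. They converge almost surely and in
$L^2$. Let $y_{ij}\in H$ represent the functional
$x\mapsto\langle[x,e_i],e_j\rangle$, so that
$\sum_{i,j}|y_{ij}|^2=\|\beta\|_2^2$. The matrix entries of $\ad_{B_t}$ are
then $\langle B_t,y_{ij}\rangle$, and
\[
\E\|\ad_{B_t}-\ad_{\pi_mB_t}\|_2^2=t\sum_{i,j}|y_{ij}-\pi_my_{ij}|^2\to0 .
\qedhere
\]
\end{proof}

For $h,x\in H$, the difference $h\cdot x-h-x$ is a finite linear combination
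of nested brackets $[z_1,[z_2,\dots,[z_{n-1},z_n]\cdots]]$ with
$z_i\in\{h,x\}$. The innermost bracket is $0$ or $\pm\ad_xh$. Hence there is a
fixed polynomial $Q$ in two noncommuting variables such that
\[
h\cdot x=x+Q(\ad_h,\ad_x)h .
\]
The right side makes sense whenever $\ad_x$ does. For $h\in H$ and $x\in W$ we
therefore define
\begin{equation}\label{e.act}
L_hx=\begin{cases}x+Q(\ad_h,\ad_x)h,&x\in W_0,\\ x,&x\notin W_0,\end{cases}
\qquad\quad R_hx=-L_{-h}(-x).
\end{equation}

\begin{prop}\label{p.act}
The maps $L_h$ and $R_h$ are Borel bijections of $W$ extending the
translations of $H$. They define a left and a right action of $H$ on $W$.
\end{prop}

\begin{proof}
The maps are Borel, preserve $W_0$, and agree with the translations on $H$.
Also $L_0$ is the identity. It remains to check that
$L_{h'}L_hx=L_{h'\cdot h}x$ for $x\in W_0$. With $z=Q(\ad_h,\ad_x)h$, this
reads
\[
z+Q(\ad_{h'},\ad_x+\ad_z)h'=Q(\ad_{h'\cdot h},\ad_x)(h'\cdot h).
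\]
Both sides are continuous functions of $\ad_x\in\HS$, and they agree for
$x\in H$. By \eqref{e.ad} they agree for $x\in W_0$.
\end{proof}

\begin{remark}
Writing the operator products in \eqref{e.act} as matrix products gives the
multiple series that define the translations in \cite[Section 3.1]{M21}. By
the continuity just used, it does not matter how the
Baker--Campbell--Hausdorff formula is arranged. The basis $\{\varepsilon_j\}$
matters only on a $\nu_t$-null set. Indeed, two choices give the same matrix
entries for $\ad_{B_t}$ almost surely, and $g_t\in B_t+H$.
\end{remark}

\subsection{Length and curvature}

A $C^1$ path $\gamma:[0,1]\to H$ has length
$\ell(\gamma)=\int_0^1|\xi(\tau)|\,d\tau$, where
\begin{equation}\label{e.xi}
\xi=L_{\gamma^{-1}*}\gamma'
=\sum_{j=0}^{r-1}\frac{(-\ad_\gamma)^j}{(j+1)!}\,\gamma' ,
\end{equation}
and $d(x,y)$ is the infimum of the lengths of such paths from $x$ to $y$. The
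same formula gives lengths in $H_m$. Since $\pi_m\gamma\to\gamma$ and
$\pi_m\gamma'\to\gamma'$ pointwise and boundedly, dominated convergence gives
\begin{equation}\label{e.len}
\ell(\pi_m\gamma)\to\ell(\gamma).
\end{equation}

Now let $N$ be one of the groups $H_m$. Let $\{X_i\}$ be an orthonormal basis
of $N$, whose elements we also regard as left-invariant vector fields. Put
$\cL=\sum_iX_i^2$, and let $\nabla\phi$ be the $N$-valued function with
components $X_i\phi$. The Ricci curvature of the nilpotent group $N$ is the
quadratic form
\begin{equation}\label{e.ric}
\Ric(v,v)=\frac14\sum_{i,j}\langle[X_i,X_j],v\rangle^2
-\frac12\sum_i|[v,X_i]|^2;
\end{equation}
see \cite[7.38]{Besse}. Dropping the first sum gives the lower bound
\eqref{e.k}.

\begin{lem}\label{l.boch}
For every smooth function $\phi$ on $N$,
\[
\Gamma_2(\phi):=\sum_{i,j}(X_iX_j\phi)^2+\sum_j(X_j\phi)\,[\cL,X_j]\phi
\ \ge\ k|\nabla\phi|^2 .
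\]
\end{lem}

\begin{proof}
Fix a point, and put $v=\nabla\phi$ and
$S_{ij}=\frac12(X_iX_j+X_jX_i)\phi$ there. Let $A$ be the operator $\ad_v$ on
$N$, and let $M=\frac12(A+A^*)$. Since $A$ is nilpotent, $\tr A^2=0$, and so
$\|M\|_2^2=\frac12\|A\|_2^2$.

The matrix $(X_iX_j\phi)$ has symmetric part $S$ and skew part
$\frac12\langle[X_i,X_j],v\rangle$. From
$[X_i^2,X_j]=X_i[X_i,X_j]+[X_i,X_j]X_i$ we get
\[
\sum_j(X_j\phi)\,[\cL,X_j]\phi=2\sum_{i,l}\langle[X_i,v],X_l\rangle S_{il}
=-2\tr(SM).
\]
Therefore
\begin{align*}
\Gamma_2(\phi)&=\|S\|_2^2-2\tr(SM)+\frac14\sum_{i,j}\langle[X_i,X_j],v\rangle^2\\
&=\|S-M\|_2^2+\Ric(v,v)\ \ge\ k|v|^2.\qedhere
\end{align*}
\end{proof}

\section{Brownian motion and its law}

\subsection{Finite-dimensional approximations}

Proposition \ref{p.Z} gives a meaning to \eqref{e.g}.

\begin{defn}
Set $g_t=B_t+Z_t(\beta)$ and $\nu_t=\mathrm{Law}(g_t)$.
\end{defn}

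Expanded by \eqref{e.strat}, this is term by term the formula in
\cite[Definition 4.2]{M21}. To approximate it, put
\[
\beta_m(x,y)=[\pi_mx,\pi_my],\qquad g_t^m=\pi_mB_t+Z_t(\beta_m).
\]
Because $H_m$ is a subalgebra,
$\beta_m^{(n)}(x_1,\dots,x_n)=\beta^{(n)}(\pi_mx_1,\dots,\pi_mx_n)$. The
traces in $Z_t(\beta_m)$ are thus traces over $H_m$, and $g_t^m$ is the
expression \eqref{e.g} for the Lie algebra $H_m$ and the Brownian motion
$\pi_mB$. The Chen--Strichartz formula \cite{Str,BA,Cas} states that, on a
finite-dimensional nilpotent group in exponential coordinates, this expression
solves
\begin{equation}\label{e.sde}
\delta g^m_t=L_{g_t^m*}\,\delta(\pi_mB_t),\qquad g_0^m=\mathbf e .
\end{equation}
So $g^m$ is Brownian motion on the group $H_m$, with generator $\frac12\cL$.

\begin{prop}\label{p.conv}
For all $t>0$ and $h\in H$, we have $g_t^m\to g_t$ and
$(\pi_mh)\cdot g_t^m\to L_hg_t$ in probability in $W$.
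\end{prop}

\begin{proof}
Since $\beta_m\to\beta$ in $\mathcal B$, Proposition \ref{p.Z} gives
$Z_t(\beta_m)\to Z_t(\beta)$ in $L^2(\Omega;H)$. The expansion of a Gaussian
vector in any orthonormal basis of its Cameron--Martin space converges almost
surely in norm (\cite{JK}, \cite[Theorem 3.5.1]{Bog}). Hence
$\pi_mB_t\to B_t$ in $W$, which proves the first claim. By Lemma \ref{l.ad},
$g_t\in W_0$ almost surely and
\[
\ad_{g_t^m}=\ad_{\pi_mB_t}+\ad_{Z_t(\beta_m)}\to\ad_{g_t}
\quad\text{in }L^2(\Omega;\HS).
\]
The second claim now follows from \eqref{e.act}, since $Q$ is a polynomial.
\end{proof}

\subsection{Harnack inequality and quasi-invariance}

Fix $t>0$ and put
\[
C=\frac{c(kt)}{t}=\left(\int_0^te^{ks}\,ds\right)^{-1}.
\]
In the next two statements $m$ is fixed, $N=H_m$, and
$P_sf(x)=\E f(x\cdot g_s^m)$. Let $\mathcal C$ be the class of smooth
functions $f$ on $N$ with $\inf f>0$ such that $f$ and each of its Euclidean
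partial derivatives are bounded.

\begin{lem}\label{l.ent}
For $f\in\mathcal C$,
\[
\frac{P_t(f\log f)}{P_tf}-\log P_tf\ \ge\ \frac1{2C}|\nabla\log P_tf|^2 .
\]
\end{lem}

\begin{proof}
We first justify the differentiations. Call a function $F(s,x)$ on
$[0,t]\times N$ \emph{tame} if it and all its $x$-derivatives are jointly
continuous and grow at most polynomially in $x$, uniformly in $s$. The product
on $N$ and the coefficients of the $X_i$ are polynomials. Each moment of
$g_s^m$ is bounded on $[0,t]$, since $g^m_s$ is a finite sum of iterated
Brownian integrals. Differentiating under the expectation therefore shows that
$P_sf$ is tame. For the same reasons, if $F$ and $\partial_sF$ are tame, then
It\^o's formula and \eqref{e.sde} give
\begin{equation}\label{e.ito}
\frac{d}{ds}\E F(s,x\cdot g_s^m)=\E\,(DF)(s,x\cdot g_s^m),
\qquad D:=\partial_s+\tfrac12\cL .
\end{equation}
Applied to $P_{s+\epsilon}f=P_\epsilon(P_sf)$ at $\epsilon=0$, this shows that
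$P_sf$ has right $s$-derivative $\frac12\cL P_sf$. That function is
continuous, so it is the derivative. Thus $u=P_{t-s}f$ satisfies $Du=0$, both
$u$ and $\partial_su$ are tame, and $\inf f\le u\le\sup f$. In particular
\eqref{e.ito} applies to $u\phi$ and $u|v|^2$, where $\phi=\log u$ and
$v=\nabla\phi$.

From $Du=0$ we have
\[
D\phi=-\tfrac12|v|^2,\qquad D(uF)=u\bigl(DF+\langle v,\nabla F\rangle\bigr).
\]
The first identity gives
$D(X_j\phi)=-\frac12X_j|v|^2+\frac12[\cL,X_j]\phi$, and hence
$D|v|^2=\Gamma_2(\phi)-\langle v,\nabla|v|^2\rangle$. The second identity and
Lemma \ref{l.boch} then give
\[
D(u\phi)=\tfrac12u|v|^2,\qquad D(u|v|^2)=u\,\Gamma_2(\phi)\ge k\,u|v|^2 .
\]
So $\Phi(s)=\E\,(u\phi)(s,x\cdot g_s^m)$ satisfies $\Phi''\ge k\Phi'$. It
follows that $\Phi'(s)\ge e^{ks}\Phi'(0)$, and that
$\Phi(t)-\Phi(0)\ge\Phi'(0)/C$. Dividing by $P_tf(x)$ gives the lemma.
\end{proof}

\begin{prop}\label{p.har}
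Let $\gamma:[0,1]\to N$ be a $C^1$ path and let $q\in(1,\infty)$. For every
bounded continuous $f\ge0$ on $N$,
\[
P_tf(\gamma(0))\le\bigl(P_t(f^q)(\gamma(1))\bigr)^{1/q}
\exp\left(\frac{C\,\ell(\gamma)^2}{2(q-1)}\right).
\]
\end{prop}

\begin{proof}
By mollifying $f$, adding a small constant and using bounded convergence, we
may assume that $f\in\mathcal C$. Then every positive power of $f$ is in
$\mathcal C$. Write $\ell=\ell(\gamma)$. If $\ell=0$, the path is constant and
the claim is Jensen's inequality. Otherwise, with $\xi$ as in \eqref{e.xi},
put
\[
\alpha(\tau)=1+\frac{q-1}{\ell}\int_0^\tau|\xi|,\qquad
\Psi(\tau)=\frac1{\alpha(\tau)}\log P_t(f^{\alpha(\tau)})(\gamma(\tau)),
\]
and $y=\alpha^{-1}\nabla\log P_t(f^\alpha)$, evaluated at $\gamma(\tau)$. The
chain rule and Lemma \ref{l.ent}, applied to $f^\alpha$, give
\begin{align*}
\Psi'&=\frac{\alpha'}{\alpha^2}
\left(\frac{P_t(f^\alpha\log f^\alpha)}{P_t(f^\alpha)}-\log P_t(f^\alpha)\right)
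+\langle y,\xi\rangle\\
&\ge|\xi|\left(\frac{q-1}{2C\ell}|y|^2-|y|\right)
\ \ge\ -\frac{C\ell}{2(q-1)}|\xi| .
\end{align*}
Integrate over $[0,1]$, and use $\alpha(0)=1$ and $\alpha(1)=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The translations were constructed in Proposition \ref{p.act}. Let
$p\in(1,\infty)$ and $q=p/(p-1)$, so that $1/(q-1)=p-1$. Let $f\in C_b(W)$,
and let $\gamma$ be a $C^1$ path in $H$ from $h$ to $\mathbf e$. Proposition
\ref{p.har}, applied to $|f|$ on $H_m$ and to the path $\pi_m\gamma$, gives
\[
\E\bigl|f\bigl((\pi_mh)\cdot g_t^m\bigr)\bigr|\le
\bigl(\E|f(g_t^m)|^q\bigr)^{1/q}
\exp\left(\tfrac12C(p-1)\,\ell(\pi_m\gamma)^2\right).
\]
Let $m\to\infty$, using Proposition \ref{p.conv} and \eqref{e.len}, and then
take the infimum over $\gamma$. With $\rho=\nu_t\circ L_h^{-1}$, the result is
\begin{equation}\label{e.dual}
\int_W|f|\,d\rho\le K\|f\|_{L^q(\nu_t)},\qquad
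K=\exp\left(\tfrac12C(p-1)\,d(\mathbf e,h)^2\right).
\end{equation}
Since $C_b(W)$ is dense in $L^q(\rho+\nu_t)$, \eqref{e.dual} holds for all
bounded Borel $f$. Indicator functions show that $\rho\ll\nu_t$. For
$J=d\rho/d\nu_t$, the choice $f=(J\wedge n)^{p-1}$ gives
$\|J\wedge n\|_{L^p(\nu_t)}\le K$, and letting $n\to\infty$ gives the stated
bound. For $p=1$ both sides of that bound equal one. Pushing the relation
$\nu_t\circ L_{-h}^{-1}\ll\nu_t$ forward by $L_h$ gives $\nu_t\ll\rho$. This
proves the theorem for left translations.

On a finite-dimensional connected unimodular Lie group with a left-invariant
metric, heat kernel measure is invariant under inversion. This is the symmetry
of the heat kernel; see for example \cite[Lemma 1.2]{DG09}. Nilpotent groups
are unimodular, so $-g_t^m$ has the same law as $g_t^m$. By Proposition
\ref{p.conv}, $\nu_t$ is invariant under $x\mapsto-x$. Since
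$R_hx=-L_{-h}(-x)$, the measure $\nu_t\circ R_h^{-1}$ has the almost
everywhere positive density
\[
J_t^r(h,x)=J_t^l(-h,-x).
\]
Finally $d(\mathbf e,-h)=d(h,\mathbf e)$ by left invariance, so
$J_t^r(h,\cdot)$ satisfies the same bound.
\end{proof}

\end{document}
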